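# Singular solutions of EPDiff: the sharp threshold for well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geodesic equation of the $H^s$ metric on a diffeomorphism group has solutions whose momentum is carried by a moving submanifold of codimension $k$. They have finite energy when $s>k/2$, and their Clebsch variables obey canonical equations with a singular kernel. We determine when these equations are locally well posed, for every real order, dimension and codimension. If $s\ge (k+1)/2$, they form a smooth ordinary differential equation on a Hilbert manifold. This includes the peakon sheets of the $H^1$ metric in any dimension. Below this threshold the codimension decides. Hypersurfaces with nowhere vanishing normal momentum remain well posed, whereas in higher codimension the problem is ill posed at every nonzero normal momentum. A periodic example shows that allowing a loss of derivatives does not restore well-posedness.

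## 1 Introduction

Geodesics of the right-invariant $H^s$ metric on the diffeomorphisms of $\mathbb R^n$ satisfy the EPDiff equation
$$
m_t+u\cdot\nabla m+(\nabla u)^Tm+m\operatorname{div}u=0,\qquad m=(1-\Delta)^su. \tag{1}
$$
Its ***singular solutions*** have the form
$$
m(x,t)=\int_S P(\sigma,t)\,\delta(x-Q(\sigma,t))\,d\sigma, \tag{2}
$$
where $Q$ embeds a closed manifold $S$ of dimension $d\ge1$ with codimension $k=n-d\ge1$. Their energy is finite when
$$\beta:=2s-k>0,$$
which we assume throughout. The initial value problem for $(Q,P)$ matters in two settings.

1. In the study of ***wave fronts***, (2) extends the Camassa–Holm peakon [3] to several dimensions. Simulations by Holm and Staley [9] for $s=1$ indicate that sheets are stable and that solutions of higher codimension are strongly unstable; see also [8, §2].
2. In ***shape analysis***, solutions with $P$ normal to $Q$ are the geodesics of the induced metric on the space of submanifolds [11, 12].

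Holm and Marsden [8] showed that (2) is a momentum map, so that the equations for $(Q,P)$ are formally canonical. Solving them is a separate matter, because their kernel is singular on the diagonal. The theory of smooth solutions of (1), developed for fractional orders in [1], does not apply to measures. Trouvé and Younes [16] treat metrics with sufficiently regular kernels. The closest earlier result is that of Michor and Mumford [12], who obtained local existence and uniqueness for closed plane curves and integer orders. Micheli, Michor and Mumford [11] derived the geodesic equation and curvature in general codimension. We know of no earlier well-posedness or ill-posedness theorem in the range $k/2<s<(k+1)/2$.

Section 2 sets up the canonical equations and computes the principal symbol of their linearisation. For $0<\beta<1$ and normal $P$, a normal displacement $q$ of the support contributes a positive multiple of
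$$
|P\cdot q|^2-\frac{|P|^2|q|^2}{2-\beta}
$$
to the second variation of the energy. This is positive when there is only one normal direction and $P\neq0$. It is negative for displacements perpendicular to $P$.

Section 3 turns this sign into a classification, stated in Corollary 12. For nowhere vanishing normal momentum, **the problem is well posed if and only if $k=1$ or $s\ge(k+1)/2$.**

Section 4 treats flat supports. It gives the dispersion relation of the $H^1$ peakon sheet, and constructs exact solutions which violate continuous dependence even in the $C^\infty$ topology. The last section lists questions that remain.

## 2 Clebsch equations on a submanifold

The ambient space is $\mathbb R^n$ or its quotient by a discrete group of translations. The manifold $S$ may be disconnected. It carries a fixed metric, with volume $d\sigma$ and $\Lambda=(1-\Delta_S)^{1/2}$. A prime denotes evaluation at $\sigma'$.

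All embeddings lie in a small $C^1$ ball about a smooth embedding $Q_*$, so they are uniformly bi-Lipschitz. Put
$$
\theta=\max(1-\beta,0)\in[0,1),\qquad \mathcal X^a=H^{a+1}(S)\times H^a(S).
$$
The norm of $\mathcal X^a$ is $\|\cdot\|_a$. For $Z=(Q,P)$ it is applied to $(Q-Q_*,P)$. Orders of operators on pairs refer to this scale unless stated otherwise.

The Green's function $G$ of $(1-\Delta)^s$ is even and smooth away from $0$. Near $0$,
$$
|\partial^\alpha G(x)|\le C_\alpha|x|^{1-\theta-d-|\alpha|}, \tag{3}
$$
except that the bound is logarithmic when $d=1$, $\theta=0$, $\alpha=0$ [14, Ch. VI]. If $\beta<1$, comparing $(1+|\zeta|^2)^{-s}$ with $|\zeta|^{-2s}$ gives
$$
G(x)=c_0|x|^{\beta-d}+G_1(x),\qquad c_0>0, \tag{4}
$$
where $G_1$ is even and satisfies (3) with $\theta=0$.

We use the standard $S_{1,0}$ pseudodifferential calculus [15]: Sobolev boundedness, the rules for products and commutators, and Gårding's inequality. The last says that an operator $A$ of order $2a$ with uniformly positive principal symbol satisfies
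$$\operatorname{Re}\langle Aw,w\rangle\ge c\|w\|_{H^a}^2-C\|w\|_{H^{a-1}}^2.$$
Each of these estimates involves only finitely many symbol seminorms.

**Definition 1 (Clebsch equations).** Substituting (2) into the kinetic energy gives
$$H(Z)=\frac12\iint G(Q-Q')\,P\cdot P'\,d\sigma\,d\sigma'.$$
The ***Clebsch equations*** are Hamilton's equations for $H$:
$$
Z_t=F(Z)=(u,f),\qquad u=\int G(Q-Q')P'\,d\sigma',\qquad f=-\,\mathrm{p.v.}\!\int\nabla G(Q-Q')\,P\cdot P'\,d\sigma'. \tag{5}
$$

The next lemma shows that these integrals exist and controls their variations.

**Lemma 2 (Kernel estimate).** *For smooth $q_1,\dots,q_j$ and $\phi$, and $l=0,1,2$, let*
$$k_l=\phi(\sigma,\sigma')\,D^{j+l}G(Q-Q')[q_1-q_1',\dots,q_j-q_j'],$$
*with $l$ tensor slots left free. Define*
$$T_0w=\int k_0w'\,d\sigma',\qquad T_1w=\mathrm{p.v.}\!\int k_1w'\,d\sigma',\qquad T_2w=\mathrm{p.v.}\!\int k_2(w-w')\,d\sigma'.$$
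*Then $T_l$ is pseudodifferential of order $l-1+\theta$. Each symbol seminorm is at most $C_j(\|Q-Q_*\|_{C^N})\|\phi\|_{C^N}\prod\|q_i\|_{C^N}$, where $N$ depends on the seminorm but not on $j$.*

*Proof.* The kernel is smooth off the diagonal. Localise to a chart, put $\sigma'=\sigma+z$, and call the kernel $\kappa(\sigma,z)$. Each of the differences $Q-Q'$ and $q_i-q_i'$ is $O(|z|)$, and is odd in $z$ up to $O(|z|^2)$. Since $G$ is even, (3) gives
$$
|\partial_z^\alpha\kappa|\le C|z|^{1-\theta-d-l-|\alpha|},\qquad
|\kappa(\sigma,z)-(-1)^l\kappa(\sigma,-z)|\le C|z|^{2-\theta-d-l}. \tag{6}
$$
A $\sigma$-derivative of $\kappa$ is a sum of kernels of the same kind, so it also satisfies (6). A geodesic ball of radius $\epsilon$ is symmetric in the chart up to measure $O(\epsilon^{d+1})$. Principal values may therefore be computed by pairing $z$ with $-z$.

The symbol is the integral of $\kappa e^{iz\cdot\zeta}$ for $l=0,1$, and of $\kappa(1-e^{iz\cdot\zeta})$ for $l=2$. Apply $\partial_\zeta^\alpha$, then split the integral with a smooth even cutoff at $|z|\sim\rho=(1+|\zeta|)^{-1}$.

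In the inner part, the paired integrand is $O(\rho^{|\alpha|-l}|z|^{1-\theta-d})$. This is immediate if $|\alpha|\ge l$. Otherwise it follows from the second bound in (6) and Taylor's formula for the exponential. The inner integral is thus $O(\rho^{1-\theta-l+|\alpha|})$.

Repeated integration by parts gives the same bound for the oscillatory outer part. The only non-oscillatory term occurs for $l=2$, $\alpha=0$, and it is $O(\rho^{-1-\theta})$ by (6). These are the required symbol estimates, and the number of derivatives used does not depend on $j$.

In the logarithmic case $l=0$, $d=1$, $\theta=0$, first integrate by parts once in $z$. This gives $\zeta^{-1}$ times a symbol of the type $l=1$, with a harmless integrable logarithm in the second bound of (6). ∎

**Lemma 3 (Elimination).** *If $Z$ is a smooth solution of (5), then the measure (2) satisfies, for every test field $w$,*
$$
\frac d{dt}\langle m,w\rangle=\iint G(x-y)\,m(dx)\cdot Dw(x)\,m(dy)-\frac12\iint\nabla G(x-y)\cdot\big(w(x)-w(y)\big)\,m(dx)\cdot m(dy).
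$$

*Proof.* Differentiate $\int P\cdot w(Q)\,d\sigma$, insert (5), and use that $\nabla G$ is odd. ∎

This is the elimination calculation of Cotter and Holm [4, §3.1], symmetrised as in Schochet's weak vorticity formulation [13]. Both integrals converge absolutely, and for smooth $m$ the identity is (1). In this sense all solutions constructed below solve EPDiff.

A vector field $X$ on $S$ acts by reparametrisation:
$$\mathcal L_X(Q,P)=(X\cdot\nabla Q,\ \operatorname{div}(XP)).$$
Fix finitely many vector fields spanning $TS$. For a word $I$ in these fields, write $\mathcal L_I$ for the iterated operator and $Z_I=\mathcal L_IZ$. Decompose a large real index as
$$r=\ell+a,\qquad \ell\in\mathbb N,\quad 0\le a<1.$$
By ellipticity, the norms $\|Z_I\|_a$ with $|I|=\ell$ control $\|Z\|_r$ up to lower order terms. We write $\mathcal C_r(Z)$ for any bound of the form $C(\|Z\|_{r-1})(1+\|Z\|_r)$.

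**Lemma 4 (Nonlinear estimates).** *The operator $DF(Z)$ is pseudodifferential of order $\theta$. For all sufficiently large $r$, all $j\geq1$ and $|I|=\ell$,*
$$
\|F(Z)\|_{r-\theta}\le\mathcal C_r(Z),\qquad
\|D^jF(Z)[V_1,\dots,V_j]\|_{r-\theta}\le C_j(\|Z\|_r)\prod\|V_i\|_r, \tag{7}
$$
$$
\|\mathcal L_IF(Z)-DF(Z)Z_I\|_{a+1-\theta}\le\mathcal C_r(Z). \tag{8}
$$

*Proof.* Paired with a test function, $u$ and the symmetrised form of $f$ are absolutely convergent integrals, which may be differentiated in $Z$ under the integral sign.

Regard $D^jF$ as an operator on its first argument $V_1=(q,p)$. Its first component acts on $p$ through operators of type $T_0$, and on $q$ through type $T_1$ and multiplications. Its second component acts on $p$ through type $T_1$ and multiplications, and on $q$ through type $T_2$. By Lemma 2 it has order $\theta$ on our scale, and
$$
\|D^jF(Z)[V_1,\dots,V_j]\|_{b-\theta}\le C_j(\|Z\|_N)\,\|V_1\|_b\prod_{i\ge2}\|V_i\|_N\qquad(|b|\le3), \tag{9}
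$$
with $N$ independent of $j$.

The map $F$ commutes with reparametrisations, so $\mathcal L_XF=DF\,\mathcal L_XZ$. Iterating gives
$$\mathcal L_IF(Z)=\sum D^jF(Z)[Z_{I_1},\dots,Z_{I_j}],$$
summed over the partitions of $I$ into subwords. In each term put the longest subword first. All others have length at most $\ell/2$, and $\ell/2+N\le r-1$ for large $r$.

If $j\ge2$, the longest subword has length at most $\ell-1$, so (9) with $b=a+1$ proves (8). Adding the term $j=1$ gives the first bound in (7). The same expansion of $\mathcal L_I(D^jF[V_1,\dots,V_j])$, with $b=a$, gives the second. ∎

We identify a covector $\zeta$ on $S$ with a tangent vector of $Q(S)$ by the induced metric. The superscripts $\top$ and $\perp$ denote components tangent and normal to $Q(S)$.

**Lemma 5 (Principal symbol).** *Let $0<\beta<1$. Modulo operators of order $0$, the symbol of $DF(Z)$ is*
$$
(q,p)\longmapsto g\,\Big(\tilde p,\ -i(P\cdot\tilde p)\,\zeta+\frac{|P|^2|\zeta|^2}{2-\beta}\,q^\perp\Big),\qquad \tilde p=p-i(\zeta\cdot q)P, \tag{10}
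$$
*where $g=c(\sigma)|\zeta|^{-\beta}$ and $c>0$. The Hessian $D^2H$ has principal symbol*
$$
g\,\Big(|\tilde p|^2-\frac{|P|^2|\zeta|^2}{2-\beta}\,|q^\perp|^2\Big). \tag{11}
$$

*Proof.* The term $G_1$ in (4) and the multiplication operators contribute order $0$. In the remaining kernels, replace $Q-Q'$ by its linear part and freeze the smooth factors. The error has an additional factor $|z|$, so the splitting in Lemma 2 shows that its order is lower by one.

Choose coordinates in which $dQ$ is an isometry at the given point. The Fourier transform of $G_0=c_0|z|^{\beta-d}$ on the tangent plane is a positive multiple of $|\zeta|^{-\beta}$. Including the density of $d\sigma$, call it $g$.

On this plane, the first normal derivatives and the mixed second derivatives of $G_0$ vanish. For a unit normal $e$,
$$
\partial_e^2G_0=(\beta-d)c_0|z|^{\beta-d-2}=-\frac{\Delta_zG_0}{2-\beta}.
$$
The degrees are not integers, so this identity also holds for the homogeneous extensions across $z=0$. The operators $T_0,T_1,T_2$ with kernels $G_0,\nabla G_0,D^2G_0$ therefore have symbols
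$$
g,\qquad ig\zeta,\qquad g\Big(\zeta\otimes\zeta-\frac{|\zeta|^2}{2-\beta}\,\Pi^\perp\Big),
$$
where $\Pi^\perp$ is the normal projection. To leading order,
$$\delta u=T_0p-(T_1\cdot q)P,\qquad \delta f=-T_1(P\cdot p)-|P|^2T_2q,$$
which is (10). Formula (11) follows from $D^2H[V,V]=\int(p\cdot\delta u-q\cdot\delta f)$. ∎

To obtain statements about the moving submanifold itself, we fix its parametrisation.

**Definition 6 (Graph variables).** A pair $Z$ is ***normal*** if $P\cdot dQ=0$. Let $E$ be the normal bundle of $Q_*$. For sections $Y=(\eta,\mu)$ of $E$ with $\eta$ small, let $\Psi(Y)$ be the normal pair for which $Q=Q_*+\eta$ and the orthogonal projection of $P$ to $E$ is $\mu$. Put $h=H\circ\Psi$, and define a vector field $v$ on $S$ by
$$u=u^E+dQ(v),\qquad u^E\in E.$$

**Lemma 7 (Graph equations).** *Equation (5) conserves $P\cdot dQ$ pointwise. For $Z=\Psi(Y)$, the equations*
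$$
Y_t=\widetilde F(Y):=\Big(\frac{\delta h}{\delta\mu},-\frac{\delta h}{\delta\eta}\Big)
\qquad\text{and}\qquad Z_t+\mathcal L_vZ=F(Z) \tag{12}
$$
*are equivalent. Reparametrisation by the flow of $v$ identifies their solutions with the normal solutions of (5) near $Q_*$.*

*Proof.* Let $\Omega$ be the canonical symplectic form, with $\Omega(F,\cdot)=DH$. The function $J_X=\int P\cdot dQ(X)$ satisfies $DJ_X=\Omega(\mathcal L_XZ,\cdot)$. Hence $DJ_X[F]=-DH[\mathcal L_XZ]=0$ for all $X$, which is the conservation law.

Put $\mathcal D=Z_t+\mathcal L_vZ-F(Z)$. Each of its terms is annihilated by every $DJ_X$, so $\Omega(\mathcal D,\mathcal L_XZ)=0$. Since $\int P\cdot\delta Q=\int\mu\cdot\delta\eta$, the map $\Psi$ is symplectic. Together with $J_X\circ\Psi=0$, this gives
$$\Omega(\mathcal D,D\Psi\,W)=\Omega(Y_t-\widetilde F(Y),W)\quad\text{for all }W.$$
Thus $\mathcal D=0$ implies the first equation.

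Conversely, the first equation gives $\eta_t=\delta h/\delta\mu=u^E$, so the $Q$-component of $\mathcal D$ vanishes. The two orthogonality relations then say that its $P$-component is perpendicular both to $dQ(TS)$ and to $E$, so it vanishes too. The last assertion follows from the equivariance of $F$. ∎

## 3 The initial value problem

**Definition 8 (Well-posedness).** Let $Z_*=(Q_*,P_*)$ be smooth and normal, and put $Y_*=(0,P_*)$. The problem is ***well posed at $Z_*$ in $\mathcal X^r$*** if there are $\epsilon,T,R>0$ with the following properties.

- Each smooth $Y_0$ with $\|Y_0-Y_*\|_r<\epsilon$ determines a unique smooth solution of (12) on $[0,T]$.
- This solution satisfies $\|Y(t)\|_r\le R$.
- It depends continuously on $Y_0$ in the $C^\infty$ topology.

In all statements below, $r$ is any sufficiently large real number.

### 3.1 At and above the threshold

Here there is no loss of derivatives, as in the theory of Ebin and Marsden [6].

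**Theorem 9 (Smooth vector field).** *Let $s\ge(k+1)/2$. Then $F$ extends to a smooth vector field on the pairs $(Q,P)$ of class $\mathcal X^r$ with $Q$ an embedding. Hence (5) has a unique smooth local flow, for arbitrary momenta, and smooth data give smooth solutions. The problem is well posed at every normal $Z_*$.*

*Proof.* We have $\theta=0$. By (7), all derivatives of $F$ are locally bounded in $\mathcal X^r$, so $F$ extends smoothly by density and Picard's theorem applies. The first bound in (7), used at levels $r+1,r+2,\dots$, propagates all higher norms on the same time interval by Gronwall's inequality.

For normal data, Lemma 7 converts the solution to graph variables. This involves composing with the inverse of an $H^{r+1}$ diffeomorphism of $S$ close to the identity, and multiplying $P$ by its Jacobian. These operations are continuous in $\mathcal X^r$ [10]. ∎

### 3.2 Sheets below the threshold

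**Theorem 10 (Well-posedness in codimension one).** *Let $k=1$ and $1/2<s<1$. If $P_*$ is normal and nowhere zero, the problem is well posed at $Z_*$ in $\mathcal X^r$.*

*Proof.* Trivialise $E$ by $\nu=P_*/|P_*|$, so that $\eta$ and $\mu$ are scalars. We work where $\eta$ is small in $C^1$ and $\mu$ is bounded below.

We have $P=\mu\gamma$, where $\gamma$ is the gradient of $y-\eta(\sigma)$ in the tubular coordinates $Q_*(\sigma)+y\nu(\sigma)$, evaluated at $Q$. Thus $\gamma$ is affine in $d\eta$, with coefficients depending smoothly on $(\sigma,\eta)$. By (12),
$$
\widetilde F(Y)=\big(\gamma\cdot u,\ \ \nu\cdot f-\operatorname{div}(\mu v)+\mu\,\gamma\cdot d\nu(v)\big). \tag{13}
$$

*Step 1: differentiating the equation.* By (7) and (13), $\widetilde F:\mathcal X^r\to\mathcal X^{r-1}$ is smooth and bounded by $\mathcal C_r(Y)$. Moreover, for $|I|=\ell$,
$$
\|\mathcal L_I\widetilde F(Y)-D\widetilde F(Y)Y_I\|_a\le\mathcal C_r(Y). \tag{14}
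$$
To see this, note that Leibniz's rule gives $\|Z_I-D\Psi\,Y_I\|_{a+1}\le\mathcal C_r(Y)$. By (8), $\mathcal L_IF$ then differs from $DF\,D\Psi\,Y_I$ by a term bounded in $\mathcal X^{a+1-\theta}$.

Now apply Leibniz's rule to (13), keeping the divergence outside. The terms in which all $\ell$ derivatives fall on one factor give $D\widetilde F\,Y_I$, up to errors of the size just described. In every other term each factor receives at most $\ell-1$ derivatives, and only one receives more than $\ell/2$. Since $\gamma,\mu,u,v\in H^r$ and $f\in H^{r-1}$, these terms are bounded in $H^{a+1}\times H^a$ by $\mathcal C_r(Y)$.

*Step 2: a symmetriser.* Let $W=(\xi,\pi)$ be a variation of $Y$. Since $Q$ is affine in $\eta$,
$$
D^2h[W,W]=D^2H[D\Psi\,W,D\Psi\,W]+\int u\cdot\big(2\pi\,D\gamma[\xi]+\mu\,D^2\gamma[\xi,\xi]\big).
$$
Here $u\cdot D\gamma[\xi]$ equals $-v\cdot\nabla\xi$ plus a multiple of $\xi$, and $D^2\gamma[\xi,\xi]$ is a combination of $\xi^2$ and $d(\xi^2)$. Define a symmetric operator $\mathcal S$ by removing the transport term:
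$$
\langle\mathcal SW,W\rangle:=D^2h[W,W]+2\int\pi\,v\cdot\nabla\xi
=D^2H[D\Psi\,W,D\Psi\,W]+\int(c_1\pi\xi+c_2\xi^2).
$$
The coefficients $c_1,c_2$ are smooth. With $\mathbb J(x,y)=(y,-x)$,
$$
D\widetilde F(Y)=\mathbb J\mathcal S-\mathcal L_v. \tag{15}
$$

The diagonal entries of $\mathcal S$ have orders $2-\beta$ and $-\beta$, and the other entries have order $1-\beta$. The terms with $c_1,c_2$ have strictly lower order.

For $(q,p)=D\Psi\,W$, linearising $P\cdot dQ=0$ gives $p^\top=-i(P\cdot q)\zeta$ to leading order. As $k=1$, we also have $|P\cdot q|=|P||q^\perp|$. By (11), the principal symbol of $\mathcal S$ is therefore
$$
g\,\Big(|p^\perp-i(\zeta\cdot q)P|^2+\frac{1-\beta}{2-\beta}\,|P|^2|\zeta|^2|q^\perp|^2\Big).
$$
If this vanishes, then $q^\perp=0$. Since $q=\xi\nu$ and $\nu$ is transversal to $Q(S)$, we get $\xi=0$, and then $\pi=0$. So the symbol is positive definite.

Put $a_0=-\beta/2$. By Gårding's inequality, for a large constant $K$,
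$$\mathcal E(W)=\langle\mathcal SW,W\rangle+K\|W\|_{a_0-1}^2$$
is equivalent to $\|W\|_{a_0}^2$.

*Step 3: the linear estimate.* For $0\le\varepsilon\le1$, let $Y$ be a smooth solution of
$$Y_t=\widetilde F(Y)+\varepsilon\Delta_SY. \tag{16}$$
Suppose $W_t=D\widetilde F(Y)W+\varepsilon\Delta_SW+\mathcal R$. When we differentiate $\mathcal E(W)$ using (15), the terms behave as follows.

- The term $\langle\mathcal SW,\mathbb J\mathcal SW\rangle$ vanishes.
- The operators $\mathcal S_t$ and $\mathcal S\mathcal L_v+\mathcal L_v^*\mathcal S$ have the same orders as $\mathcal S$, by Lemma 2 and the commutator rule.
- The operator $-\Delta_S\mathcal S$ has positive principal symbol.
- The term $K\|W\|_{a_0-1}^2$ causes no loss, since $D\widetilde F$ has order one.

Hence
$$
\frac d{dt}\mathcal E(W)+c\varepsilon\|W\|_{a_0+1}^2\le C\|W\|_{a_0}\big(\|W\|_{a_0}+\|\mathcal R\|_{a_0}\big). \tag{17}
$$
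The constants involve the lower bound on $\mu$ and a fixed number of derivatives of $Y$ and $Y_t$. For large $r$ those derivatives are controlled by $\|Y\|_{r-1}$, uniformly in $\varepsilon$.

*Step 4: existence.* For $\varepsilon>0$, (16) is a heat equation whose nonlinearity loses one derivative. Duhamel's formula gives a smooth local solution. It continues while $\|Y\|_r$ stays bounded and $Y$ stays in our neighbourhood.

Apply (17) to $W=\Lambda^{a-a_0}Y_I$. By (14) and the commutator rule,
$$\|\mathcal R\|_{a_0}\le\mathcal C_r(Y)+C\varepsilon\|Y\|_{r+1}.$$
Put $\mathcal E_r=1+\|Y\|_0^2+\sum_{|I|=\ell}\mathcal E(\Lambda^{a-a_0}Y_I)$, which is equivalent to $1+\|Y\|_r^2$. After summing over $I$, the dissipation absorbs the term containing $\|Y\|_{r+1}$. We obtain
$$\dot{\mathcal E}_r\le C(\|Y\|_{r-1})\,\mathcal E_r.$$

A continuity argument now gives a time $T$ and a bound $R$ that are uniform in $\varepsilon$ and in data near $Y_*$. The bound on $Y_t$ keeps $\eta$ small and $\mu$ positive for this time. The same inequality at levels $r+1,r+2,\dots$ bounds all higher norms on $[0,T]$. By Arzelà–Ascoli, a subsequence converges as $\varepsilon\to0$ to a smooth solution of (12).

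*Step 5: uniqueness and continuity.* The difference $W$ of two smooth solutions satisfies the linearised equation with a quadratic remainder. By Step 1 and interpolation,
$$\|\mathcal R\|_{a_0}\le C\|W\|_r^2\le C\|W\|_{a_0}\|W\|_{2r-a_0}.$$
Then (17) gives $\|W(t)\|_{a_0}\le C\|W(0)\|_{a_0}$, which proves uniqueness. Interpolating with the higher bounds of Step 4 proves continuous dependence in $C^\infty$. ∎

### 3.3 Higher codimension below the threshold

In a normal direction perpendicular to $P$, the evolution is elliptic. We detect this through the growth of an indefinite quadratic quantity, a device familiar from the Rayleigh–Taylor and Kelvin–Helmholtz problems [5].

**Theorem 11 (Ill-posedness in higher codimension).** *Let $k\ge2$ and $k/2<s<(k+1)/2$, and let $P_*\not\equiv0$ be normal. There are smooth data $Y_0^\omega\to Y_*$ in $\mathcal X^r$, as $\omega\to\infty$, with the following property. For any $T,R>0$ and all large $\omega$, no smooth solution of (12) on $[0,T]$ starts at $Y_0^\omega$ and satisfies $\|Y(t)\|_r\le R$.*

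*Proof.* Choose $\sigma_0$ with $P_*(\sigma_0)\ne0$. Since $k\ge2$, some unit vector $e_0$ is perpendicular to both $P_*(\sigma_0)$ and the tangent space there. For $(dQ,P)$ near their values at $\sigma_0$, project $e_0$ to the orthogonal complement of $dQ(TS)+\mathbb RP$ and normalise. This defines a unit vector $e$ depending smoothly on $(dQ,P)$. Let $\chi$ be a cutoff with small support and $\chi(\sigma_0)=1$.

Suppose a smooth solution starts near $Y_*$ and satisfies $\|Y\|_r\le R$ on $[0,T]$. Constants below may depend on $R$. By (7) and (12), $v$ is bounded in $H^r$ and $Z_t$ in $\mathcal X^{r-1}$. After reducing $T$ in a way that depends only on $R$ and $Z_*$, the field $\chi e$ is defined throughout $[0,T]$.

*Step 1: the elliptic component.* Apply $\mathcal L_I$, with $|I|=\ell$, to the second equation in (12). Let $v_I$ be the iterated Lie derivative of $v$. By (8) and Leibniz's rule,
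$$
(\partial_t+\mathcal L_v)Z_I+\mathcal L_{v_I}Z=DF(Z)Z_I+O(1)\quad\text{in }\mathcal X^a.
$$
Here
$$\mathcal L_{v_I}Z=\big(dQ(v_I),\ P\operatorname{div}v_I+v_I\cdot\nabla P\big).$$
Taking the scalar product with $\chi e$ removes $dQ(v_I)$ and $P\operatorname{div}v_I$. The remaining term is bounded in $H^a$.

Since $e\cdot P=e\cdot\zeta=0$, the $e$-component of (10) is
$$\Big(g\,e\cdot p,\ \ \frac{g|P|^2|\zeta|^2}{2-\beta}\,e\cdot q\Big).$$
Outside the support of $\chi$ we may replace $|P|^2$ by a positive function. Consequently
$$A=\Lambda^{a+1}(\chi e\cdot Q_I),\qquad B=\Lambda^a(\chi e\cdot P_I)$$
are bounded in $L^2$ and satisfy
$$
(\partial_t+v\cdot\nabla)A=K_1B+O(1),\qquad(\partial_t+v\cdot\nabla)B=K_2A+O(1)\quad\text{in }L^2.
$$
The scalar operators $K_1,K_2$ have order $\theta>0$ and uniformly positive principal symbols.

*Step 2: a Riccati inequality.* Put $\varphi=\langle\Lambda^\theta A,B\rangle$. The transport terms combine into an operator of order $\theta$, so Gårding's inequality gives
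$$
\dot\varphi\ge c\big(\|A\|_{H^\theta}^2+\|B\|_{H^\theta}^2\big)-C\big(1+\|A\|_{H^\theta}+\|B\|_{H^\theta}\big).
$$
Since $|\varphi|\le C\|A\|_{H^\theta}$, we obtain $\dot\varphi\ge c\varphi^2-C$. As $\varphi$ is finite on $[0,T]$, it follows that
$$
\varphi(0)\le C(R,T). \tag{18}
$$

*Step 3: the data.* Choose a coordinate $\sigma^1$ near $\sigma_0$, and take $I=(X,\dots,X)$ with $X\cdot\nabla\sigma^1\neq0$ at $\sigma_0$. Let $e_*$ be the field $e$ for $Z_*$, and put
$$
Y_0^\omega=Y_*+\omega^{-r-\theta/4}\,\chi\cos(\omega\sigma^1)\,(\omega^{-1}e_*,\,e_*).
$$
Then $\|Y_0^\omega-Y_*\|_r=O(\omega^{-\theta/4})$.

The difference $P-\mu$ is tangent to $Q_*$, and hence perpendicular to $e_*$. Also $e-e_*=O(\omega^{N-r})$ in $C^N$. The leading oscillating terms of $A$ and $B$ therefore come from differentiating the same cosine $\ell$ times. They have frequency $\omega$, amplitude of order $\omega^{-\theta/4}$, and are positive multiples of each other.

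Thus $\varphi(0)=(c+o(1))\,\omega^{\theta/2}$ with $c>0$. This contradicts (18) for large $\omega$. ∎

Theorems 9, 10 and 11 cover every order of finite energy.

**Corollary 12 (Classification).** *Let $s>k/2$, and let $P_*$ be normal and nowhere zero. The problem is well posed at $Z_*$ in $\mathcal X^r$ if and only if $k=1$ or $s\ge(k+1)/2$.*

## 4 Examples

In this section $S=\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ and the ambient space is $\mathbb T^d\times\mathbb R^k$. For constant $P$, the force $f$ vanishes on the flat torus, which therefore translates uniformly.

### 4.1 Peakon sheets

The $H^1$ metric with $k=1$ is exactly the endpoint of Theorem 9. Put $\tau=(1+|\zeta|^2)^{1/2}$. The tangential Fourier transform of $G$ is $e^{-\tau|x_n|}/(2\tau)$, so the flat sheet with normal momentum $\mu_0$ has speed $\mu_0/2$. Expanding $h$ to second order in a perturbation $(\xi,\delta\mu)$ gives the multiplier form
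$$
D^2h=\frac{|\widehat{\delta\mu}|^2}{2\tau}+\mu_0^2\Big(\frac{|\zeta|^2}{2\tau}+\frac{1-\tau}2\Big)|\hat\xi|^2
=\frac{|\widehat{\delta\mu}|^2+\mu_0^2(\tau-1)|\hat\xi|^2}{2\tau}.
$$
Ripples therefore oscillate with the real, bounded frequency $|\mu_0|\sqrt{\tau-1}/(2\tau)$.

### 4.2 Failure of continuous dependence in $C^\infty$

Theorem 11 leaves open the possibility of estimates that lose derivatives. At a flat solution we can exclude these too. The construction expands in powers of one growing mode, in the spirit of work on vortex sheets and shear flows [2, 7].

**Theorem 13 (Hadamard instability).** *Let $k\ge1$ and $k/2<s<(k+1)/2$. There are $\delta>0$, times $T_N\to0$, and smooth solutions of (5) on $[0,T_N]$ such that*

1. *their initial data converge in $C^\infty$ to $Q=(\sigma,0)$, $P=e_{n-1}$;*
2. *at time $T_N$, some tangent vector makes an angle at least $\delta$ with $\mathbb R^d\times\{0\}$.*

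*If $k\ge2$, these solutions are normal.*

*Proof.* Perturb the flat solution by $(q,p)$ depending only on $\sigma^1$. Put $w=\partial_1q$ and $U=(w,p)$. The mean of $q$ does not enter the equations for $U$ and is recovered by integration. Unfolding the torus, with $G$ now the kernel on $\mathbb R^n$, gives
$$
H=\frac12\int_S\int_{\mathbb R^d}G\Big((z,0)+z_1\int_0^1w(\sigma^1-\tau z_1)\,d\tau\Big)P(\sigma)\cdot P(\sigma-z)\,dz\,d\sigma.
$$
The equations are $w_t=\partial_1(\delta H/\delta p)$ and $p_t=\partial_1(\delta H/\delta w)$. Taylor expansion writes them as
$$U_t=LU+\partial_1\sum_{i\ge2}\mathcal N_i(U,\dots,U).$$

*Step 1: the nonlinear terms.* Let $\|\cdot\|_{\mathbb A}$ be the sum of the moduli of the Fourier coefficients. Restrict to frequencies in $N\mathbb Z$, and discard the mean of each $\mathcal N_i$. We claim that
$$
\|\mathcal N_i(U_1,\dots,U_i)\|_{\mathbb A}\le C^iN^{-\beta}\prod\|U_j\|_{\mathbb A}. \tag{19}
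$$

The formula $G(x)=c\int_0^\infty t^{s-n/2-1}e^{-t-x\cdot x/4t}\,dt$ extends $G$ holomorphically to $\operatorname{Re}(x\cdot x)>0$. By Cauchy's estimates, the Taylor kernels $\kappa_j=z_1^jD^jG(z,0)/j!$ satisfy
$$|\kappa_j|+|z||\nabla\kappa_j|\le C^{j+1}|z|^{\beta-d}e^{-c|z|}.$$
Splitting at $|z|=|\zeta|^{-1}$ and integrating by parts once gives $|\hat\kappa_j(\zeta e_1)|\le C^{j+1}|\zeta|^{-\beta}$.

Evaluate a term of $H$ on Fourier modes $\zeta_i$. Its coefficient is an average of $\hat\kappa_j$ at $(\sum\tau_i\zeta_i)e_1$. Here $\tau_i$ ranges over $[0,1]$ for a factor $w$, and equals $0$ or $1$ for a factor $p$. Every term of degree at least three contains a factor $w$, and its frequency satisfies $|\zeta_i|\ge N$. Since
$$\sup_{y\in\mathbb R}\int_0^1|\tau\zeta_i+y|^{-\beta}\,d\tau\le C N^{-\beta},$$
the claim follows.

*Step 2: the linear term.* Put $b=1/(2-\beta)<1$. In the variables $w$ and $\tilde p=p-w_1e_{n-1}$, Lemma 5 gives $L(\zeta)=i\zeta g(\zeta)(\mathsf B+o(1))$ as $|\zeta|\to\infty$, where
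$$\mathsf B(w,\tilde p)=\big(\tilde p,\ -\tilde p_{n-1}e_1-\tilde p_1e_{n-1}-b\,w^\perp\big).$$
Each normal coordinate direction other than $e_{n-1}$ gives a block with eigenvalues $\pm i\sqrt b$. The remaining eigenvalues are real. For $k\ge2$ they are $0$ and $\pm\sqrt{1-b}$. For $k=1$ they are $0$ and the eigenvalues of a real symmetric matrix.

The variables $(w_n,p_n)$ decouple exactly in $L$. Their quadratic Hamiltonian is
$$\tfrac12\langle g_1p_n,p_n\rangle-\tfrac12\langle g_2w_n,w_n\rangle,$$
with real even multipliers $g_1\sim g$ and $g_2\sim bg$. Evaluating these at a large frequency $N$, we find the eigenfunction and eigenvalue
$$U_1=\big(\cos(N\sigma^1)\,e_n,\ \sqrt{g_2/g_1}\,\sin(N\sigma^1)\,e_n\big),\qquad\lambda=N\sqrt{g_1g_2}\sim cN^\theta.$$

For $j\ge2$ and $|l|\le j$, the matrix $L(lN)/(j\lambda)$ is uniformly close, for large $N$, to $iy\mathsf B/\sqrt b$ with
$$|y|=|l|^\theta/j\le2^{\theta-1}<1.$$
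No matrix in this compact family has eigenvalue $1$. Hence
$$
\|(j\lambda-L(lN))^{-1}\|\le\frac C{jN^\theta}. \tag{20}
$$

*Step 3: the series.* Seek $U=\sum_{j\ge1}\epsilon^je^{j\lambda t}U_j$, where $U_j$ has frequencies $lN$ with $|l|\le j$. For $j\ge2$ the recursion is
$$(j\lambda-L)U_j=\partial_1\sum_{i\ge2}\ \sum_{j_1+\dots+j_i=j}\mathcal N_i(U_{j_1},\dots,U_{j_i}).$$
The derivative costs at most $jN$. Because $\theta=1-\beta$, the factors in (19) and (20) cancel this cost. So $\sum\|U_j\|_{\mathbb A}x^j$ is majorised by the analytic solution of
$$y=Cx+\frac{C^2y^2}{1-Cy},\qquad y(0)=0.$$
Therefore $\|U_j\|_{\mathbb A}\le C_1^j$, with $C_1$ independent of $N$.

Fix $\epsilon$ small, independently of $N$. The series converges with all derivatives for $t\le0$ and solves the equations. Its sum is $O(\epsilon)$, so $Q$ is an embedding. At $t=0$ we have $\sup|w_n|\ge\epsilon/2$, which gives the angle in assertion 2.

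At $t=-T_N$, with $T_N=N^{-\theta/2}$, the $C^j$ norm of $U$ is at most $C_jN^j\exp(-cN^{\theta/2})$. Take this as the initial time, with $q$ of mean zero, to obtain assertion 1.

Finally, $P\cdot dQ$ is conserved by Lemma 7. If $k\ge2$, it tends to zero as $t\to-\infty$, so it vanishes identically. ∎

**Remark 14.** For $k=1$, the momentum of the flat solution in Theorem 13 is tangential. Thus Theorem 10 cannot extend to arbitrary momenta, and the threshold in Theorem 9 is sharp in every codimension.

## 5 Summary and outlook

The local theory of singular solutions of EPDiff is governed by $\beta=2s-k$. For $\beta\ge1$ the Clebsch equations define a smooth flow. For $0<\beta<1$, the Hessian of the Hamiltonian provides a symmetriser for sheets with nowhere vanishing normal momentum. A second normal direction makes its principal symbol indefinite and the problem ill posed.

In three dimensions, for example, surfaces with such momentum are well posed for every $s>1/2$. Filaments have infinite energy for $s\le1$, are ill posed for $1<s<3/2$, and are well posed for $s\ge3/2$. This is a short-time counterpart of the preference for codimension one seen in the simulations of [9].

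We have not addressed the long-time stability of sheets or their emergence from smooth data. For $1/2<s<1$, it also remains to treat sheets whose momentum has zeros, and to find how much tangential momentum is compatible with well-posedness. Formula (10) holds for arbitrary $P$ and gives the linear problem to be studied in the second question.
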